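\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bound states in curved Dirichlet--Neumann quantum wires:\\
sharp criteria and the critical width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study the Laplacian in a curved planar strip of width $d$ with one
Dirichlet and one Neumann wall. Its number of bound states is estimated from
both sides by explicit Sturm--Liouville problems whose potential is the
curvature $\gamma$. No smallness, decay or sign condition is needed. A single
length attached to the curve gives a sufficient and a necessary condition for
binding, and the constants in both are optimal. We also prove that, in the
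range $d\sup\gamma\leq 2/3$, every curve has a critical width which separates
the binding strips from the non-binding ones.}
\end{quote}

\section{Introduction}

Bending a Dirichlet strip of constant width always lowers the bottom of its
spectrum \cite{ES}, \cite{GJ}, \cite{DE}. Dittrich and K\v{r}\'\i\v{z}
\cite{DK} discovered that the direction of the bend matters if one wall is
Neumann. Let the curvature $\gamma$ be positive where the Neumann wall is the
inner one, and let $\alpha=\int\gamma$ be the total bending angle. They
obtained a bound state for compactly supported $\gamma\not\equiv0$ with
$\alpha\leq0$, and proved that there is none if $\gamma\geq0$. They also gave
an example showing that $\alpha>0$ does not exclude bound states.

Krej\v{c}i\v{r}\'\i k and K\v{r}\'\i\v{z} \cite{KK} extended the existence
result to all integrable $\gamma\not\equiv0$ with $\alpha\leq0$, to periodic
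strips, and to sufficiently thin strips whose curvature is somewhere negative.
Freitas and Krej\v{c}i\v{r}\'\i k \cite{FK} derived a Hardy inequality for
$\gamma\geq0$. They deduced that a compactly supported curvature does not bind
if its negative part is small enough, its non-trivial positive part being
fixed. Krej\v{c}i\v{r}\'\i k \cite{K} showed that the eigenvalues, counted from
$\pi^2/4d^2$, agree with those of $-{\rm d}^2/{\rm d}s^2+\gamma/d$ up to
$O(1)$ as the width $d$ tends to zero. Three-dimensional tubes are treated in
\cite{BE}. For a sign-changing curvature with $\alpha>0$, the general criteria
known to us thus concern limiting regimes only.

The present paper deals with arbitrary curvatures and widths. We show that the
relevant quantity is the length
\begin{equation}\label{ell}
\ell=\inf\Bigl\{\lambda\geq0\,\Big|\,
\int_\R\bigl(\lambda\dot\varphi^2+\gamma\varphi^2\bigr)\D s\geq0
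\ \text{ for all }\varphi\in H^1(\R)\Bigr\}\in[0,\infty],
\end{equation}
which depends on the curve alone. If $\gamma\leq\gamma_+<1/d$, then
\begin{equation}\label{main}
\frac{d}{1-d\gamma_+}<\ell
\quad\Longrightarrow\quad\text{there is spectrum below }\frac{\pi^2}{4d^2}
\quad\Longrightarrow\quad d<\frac{\pi^2}{4}\,\ell .
\end{equation}
The two cases settled in \cite{DK} are the extreme ones, $\ell=\infty$ and
$\ell=0$. Both implications come from estimates of the number of bound states
(Propositions \ref{Ex} and \ref{Neex}), and an explicit criterion in terms of
$\alpha$ follows (Corollary \ref{angle}). In Section 4 we find the exact
binding threshold of weakly bent strips, which shows that neither constant in
(\ref{main}) can be improved. In Section 5 we prove that the transition from
binding to non-binding happens at a single width. This last result is obtained
for $d\gamma_+\leq2/3$, with no restriction on the negative part of $\gamma$.
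Its extension to $d\gamma_+<1$ for all curves remains open.

Let $\Gamma:\R\to\R^2$ be a $C^2$ curve parametrized by its arc length $s$,
with the normal $N=(-\dot\Gamma_2,\dot\Gamma_1)$ and the curvature
$\gamma=\ddot\Gamma\cdot N$. We assume that
$-\gamma_-\leq\gamma(s)\leq\gamma_+<1/d$ for some positive numbers
$\gamma_\pm$. The positive and negative parts of $\gamma$ are denoted by
$[\gamma]_\pm\geq0$. The wire is the set
$\Omega=\{\Gamma(s)+uN(s)\,|\,s\in\R,\ 0<u<d\}$, with the Dirichlet condition
at $u=0$ and the Neumann one at $u=d$. As in \cite{DK}, the Hamiltonian
$L^{DN}_\Omega$ is the self-adjoint operator in
$L^2(\R\times(0,d),(1-u\gamma)\D s\D u)$ associated with the form
$$
\int_\R\int_0^d\Bigl(\frac{|\partial_s\Phi|^2}{1-u\gamma}
+(1-u\gamma)|\partial_u\Phi|^2\Bigr)\D u\D s
$$
on the $H^1$ functions vanishing at $u=0$. This is the Laplacian in $\Omega$
if the strip does not intersect itself. We use only the form, so overlapping
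strips are covered as well.

Let $n(d)\leq\infty$ be the dimension of the spectral subspace of
$L^{DN}_\Omega$ for the interval $(-\infty,\pi^2/4d^2)$. If $\gamma(s)\to0$ as
$|s|\to\infty$, the essential spectrum is $[\pi^2/4d^2,\infty)$ by
\cite[Theorem 4.1]{KK}, and $n(d)$ is the number of discrete eigenvalues.

It suffices to consider real functions. We put
$$
t=u/d,\qquad \rho=1/d,\qquad h(s,t)=\rho-t\gamma(s),\qquad
\psi(s,t)=\Phi(s,td).
$$
A dot stands for $\partial_s$, a prime for $\partial_t$, and $(\cdot,\cdot)$
for the scalar product in $L^2(0,1)$. The form of $L^{DN}_\Omega-\pi^2/4d^2$
becomes
\begin{equation}\label{q}
q_\rho[\psi]=\int_\R\Bigl(\int_0^1\frac{\dot\psi^2}{h}\D t+T_h[\psi]\Bigr)\D s,
\qquad
T_h[f]=\int_0^1h\Bigl(f'^2-\frac{\pi^2}{4}f^2\Bigr)\D t ,
\end{equation}
on the domain $Q=\{\psi\in H^1(\R\times(0,1))\,|\,\psi(\cdot,0)=0\}$. For any
quadratic form $q$, let $n[q]$ be the supremum of the dimensions of the
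subspaces on which $q$ is negative definite. By the minimax principle,
$n(d)=n[q_\rho]$.

\section{Existence of the discrete eigenvalues}

The first transverse mode $\chi(t)=\sqrt2\sin(\pi t/2)$ satisfies
\begin{equation}\label{numbers}
(\chi,\chi)=(\chi,\chi')=1,\qquad(\chi',\chi')=\frac{\pi^2}{4},\qquad
(\chi',t\chi')=\frac{\pi^2}{4}\,b,\qquad b=\frac12-\frac{2}{\pi^2}.
\end{equation}
If $h$ is affine in $t$ and $f\in H^1(0,1)$ vanishes at $0$, integration by
parts gives for the bilinear form
\begin{equation}\label{parts}
T_h(\chi,f)=-h'\,(\chi',f).
\end{equation}
This suggests replacing the orthogonal projection onto $\chi$ by an oblique
one. Every $\psi\in Q$ will be written as
\begin{equation}\label{split}
\psi=\varphi\chi+\eta,\qquad
\varphi(s)=\bigl(\chi',\psi(s,\cdot)\bigr),\qquad
\bigl(\chi',\eta(s,\cdot)\bigr)=0 .
\end{equation}
Here $\varphi\in H^1(\R)$ and $\eta\in Q$. By (\ref{parts}) the transverse
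energy has no mixed term, whatever the curvature is:
\begin{equation}\label{key}
q_\rho[\psi]=\int_\R\Bigl(\int_0^1\frac{\dot\psi^2}{h}\D t
+T_h[\eta]+\gamma\varphi^2\Bigr)\D s .
\end{equation}
All our results rest on this identity. We begin with the case $\eta=0$, which
gives the trial functions already used in \cite{DK}, \cite{KK} and \cite{K}.

\begin{prop}\label{Ex}
Define on $H^1(\R)$ the form
$$
q^+[\varphi]=\int_\R\bigl(a_+\dot\varphi^2+\gamma\varphi^2\bigr)\D s,\qquad
a_+(s)=d\int_0^1\frac{1-\cos\pi t}{1-td\gamma(s)}\D t .
$$
Then $n(d)\geq n[q^+]$. In particular, $n(d)\geq1$ if $d/(1-d\gamma_+)<\ell$.
\end{prop}
\begin{proof}
By (\ref{key}) we have $q_\rho[\varphi\chi]=q^+[\varphi]$. The second claim
follows from $a_+\leq d/(1-d\gamma_+)$ and the definition of $\ell$.
\end{proof}

The Goldstone--Jaffe argument \cite{GJ} now gives the existence results for
$\alpha\leq0$ without integrability of the curvature.

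\begin{corol}\label{infinite}
Let $\varphi_R(s)=\max\{0,1-|s|/R\}$. If $\gamma\not\equiv0$ and
$\liminf_{R\to\infty}\int\gamma\varphi_R^2\D s\leq0$, then $\ell=\infty$.
Hence $n(d)\geq1$ for all $d<1/\gamma_+$.
\end{corol}
\begin{proof}
Choose $j\in C_0^\infty(\R)$ with $\int\gamma j<0$, and fix $\lambda\geq0$.
Since $\|\dot\varphi_R\|\to0$, the lower limit of the integral in (\ref{ell})
at $\varphi=\varphi_R+\eps j$ is at most
$2\eps\int\gamma j+\eps^2\int(\lambda(\partial_sj)^2+\gamma j^2)$. This is
negative for small $\eps>0$.
\end{proof}

\section{Absence of the discrete spectrum}

Where $\gamma<0$, the form $T_h$ has a negative direction. The next lemma shows
that the splitting (\ref{split}) always removes it.

\begin{lemma}\label{pos}
Let $h$ be an affine function, non-negative on $[0,1]$. If $\eta\in H^1(0,1)$
satisfies $\eta(0)=0$ and $(\chi',\eta)=0$, then $T_h[\eta]\geq0$.
\end{lemma}
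\begin{proof}
Since $T_h=h(0)T_{1-t}+h(1)T_t$, it is enough to consider two weights. Up to a
positive factor, both forms are those of $-\Delta-\pi^2/4$ on radial functions
in the unit disc, the radius being $1-t$ and $t$, respectively.

In the first case $\eta$ vanishes on the boundary of the disc. The lowest
Dirichlet eigenvalue is $j_{0,1}^2=5.78\ldots>\pi^2/4$, so
$T_{1-t}[\eta]\geq0$.

In the second case we use that the two lowest radial Neumann eigenvalues are
$0$ and $j_{1,1}^2=14.68\ldots>\pi^2/4$. Hence $T_t$ is not negative definite
on any two-dimensional space. By (\ref{parts}) we have
$T_t[x\chi+y\eta]=-x^2+y^2T_t[\eta]$, so $T_t[\eta]$ cannot be negative.
\end{proof}

\begin{prop}\label{Neex}
Define on $H^1(\R)$ the form
$$
q^-[\varphi]=\int_\R\bigl(a_-\dot\varphi^2+\gamma\varphi^2\bigr)\D s,\qquad
a_-(s)=\frac{4}{\pi^2}\,\frac{d}{1-bd\gamma(s)} .
$$
Then $n(d)\leq n[q^-]$. Moreover, $n(d)=0$ if $d\geq\pi^2\ell/4$.
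\end{prop}
\begin{proof}
The Schwarz inequality and (\ref{numbers}) give
$$
\dot\varphi^2=(\chi',\dot\psi)^2\leq
(\chi',h\chi')\int_0^1\frac{\dot\psi^2}{h}\D t
=\frac{1}{a_-}\int_0^1\frac{\dot\psi^2}{h}\D t .
$$
By (\ref{key}) and Lemma \ref{pos} we get $q_\rho[\psi]\geq q^-[\varphi]$. If
$q_\rho$ is negative definite on a subspace, the map $\psi\mapsto\varphi$ is
therefore injective on it, and $q^-$ is negative definite on the image. This
proves the first claim.

Let now $c=\pi^2/4d$ and $\ell\leq1/c$. Then
$-{\rm d}^2/{\rm d}s^2+c\gamma\geq0$, and by Sturm's theory the equation
$\ddot y=c\gamma y$ has a solution which is positive on $\R$. The function
$p=\dot y/(cy)$ solves $\dot p=\gamma-cp^2$ on the whole line. Hence
$cp^2\leq\gamma_+$, because otherwise $p$ would blow up at a finite distance to
the left or to the right. Put $\omega=\sqrt{cbd}$, so that $|\omega p|<1$, and
let $G=\omega^{-1}\tan\omega p$. Then
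$\dot G=(1+\omega^2G^2)(\gamma-cp^2)$ and $1/a_-=c-\omega^2\gamma$, whence
$$
\dot G+\frac{G^2}{a_-}
=\gamma-\frac{c}{\cos^2\omega p}\Bigl(p^2-\frac{\sin^2\omega p}{\omega^2}\Bigr)
\leq\gamma .
$$
Integration by parts yields
$q^-[\varphi]\geq\int a_-(\dot\varphi-G\varphi/a_-)^2\D s\geq0$.
\end{proof}

Propositions \ref{Ex} and \ref{Neex} prove (\ref{main}). Since $\ell=0$ if and
only if $\gamma\geq0$, the non-existence result of \cite{DK} is a special case.
For a sign-changing curvature we obtain the following explicit converse to the
criterion $\alpha\leq0$.

\begin{corol}\label{angle}
Let $\gamma\in L^1(\R)$ and $\alpha=\int\gamma>0$. Then $\ell\leq J/\alpha$,
where
$$
J=\int_\R\int_\R[\gamma(s)]_+\,|s-\tilde s|\,[\gamma(\tilde s)]_-\D s\D\tilde s .
$$
Consequently, there is no spectrum below $\pi^2/4d^2$ if
$\alpha\geq\pi^2J/4d$.
\end{corol}
\begin{proof}
We may assume $J<\infty$. Put $\alpha_\pm=\int[\gamma]_\pm$ and
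$I_\pm=\int[\gamma]_\pm\varphi^2$. We have
$|\varphi(\tilde s)|\leq|\varphi(s)|+|s-\tilde s|^{1/2}\|\dot\varphi\|$. Take
the $L^2$ norm with respect to
$[\gamma(s)]_+[\gamma(\tilde s)]_-\D s\D\tilde s$ and then use the Schwarz
inequality in $\R^2$:
$$
\sqrt{\alpha_+I_-}\leq\sqrt{\alpha_-I_+}+\sqrt J\,\|\dot\varphi\|
\leq\sqrt{\alpha_-+\alpha}\;\sqrt{I_++\frac{J}{\alpha}\|\dot\varphi\|^2}\,.
$$
As $\alpha_-+\alpha=\alpha_+$, the integral in (\ref{ell}) is non-negative for
$\lambda=J/\alpha$.
\end{proof}

For instance, let the curvature change sign and be supported in an interval of
length $L$. Then $J\leq L\alpha_+\alpha_-$, so bound states are absent whenever
$1/\alpha_--1/\alpha_+\geq\pi^2L/4d$. This is an explicit form of the stability
result of \cite{FK}.

\begin{rem}
Let $\tilde s(s)=\int_0^s(1-bd\gamma)$ be the arc length of the parallel curve
$u=bd$, and let $\tilde\gamma=\gamma/(1-bd\gamma)$ be its curvature. Then $q^-$
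is a multiple of the form of
$-{\rm d}^2/{\rm d}\tilde s^2+\pi^2\tilde\gamma/4d$. Any estimate of the number
of negative eigenvalues on the line thus applies to the wire. For example, the
Bargmann bound \cite{RS} on two half-lines gives
$n(d)\leq1+\frac{\pi^2}{4d}\int|\tilde s(s)|\,[\gamma(s)]_-\D s$.
\end{rem}

\section{Optimality of the constants}

For a small curvature the gap between $q^+$ and $q^-$ can be closed by a
non-local kinetic term. The functions
$\chi_j(t)=\sqrt2\sin\bigl((j+\frac12)\pi t\bigr)$, $j\geq0$, form an
orthonormal basis which diagonalizes $T_1$, with $T_1[\chi_j]=\pi^2j(j+1)$. The
coefficients $g_j=(\chi',\chi_j)$ equal $1/(j+1)$ for even $j$ and $1/j$ for
odd $j$. We put
$$
m(x)=1+\sum_{j=1}^\infty\frac{g_j^2\,x^2}{x^2+\pi^2j(j+1)}\,,\qquad
K[f]=d\int_\R\frac{|\hat f(k)|^2}{m(dk)}\D k ,
$$
where $\hat f$ is the unitary Fourier transform. As $|x|$ goes from $0$ to
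$\infty$, the function $m$ increases from $1$ to $(\chi',\chi')=\pi^2/4$.

\begin{prop}\label{Mult}
Let $\delta=d\|\gamma\|_\infty<1$, and define on $H^1(\R)$ the forms
$$
k^\pm[\varphi]=(1-\delta)^{\mp1}K[\dot\varphi]+\int_\R\gamma\varphi^2\D s .
$$
Then $n[k^+]\leq n(d)\leq n[k^-]$.
\end{prop}
\begin{proof}
Let $F[\psi]$ be the contribution of the first two terms in (\ref{key}), and
let $F_0[\psi]$ be the same expression with $h$ replaced by $\rho$. From
$|h-\rho|\leq\delta\rho$ and Lemma \ref{pos} we get
$(1-\delta)F_0\leq F\leq(1-\delta)^{-1}F_0$.

Write $\hat\psi(k,t)=\sum_jc_j(k)\chi_j(t)$ and $\kappa_j^2=\pi^2j(j+1)/d^2$.
Since $T_1[\eta]=T_1[\psi]$, we have
$$
F_0[\psi]=d\int_\R\sum_{j\geq0}(k^2+\kappa_j^2)|c_j|^2\D k,\qquad
\hat\varphi=\sum_{j\geq0}g_jc_j .
$$
By the Schwarz inequality, $F_0[\psi]\geq K[\dot\varphi]$. Equality holds for
$$
c_j(k)=\frac{g_j\,k^2}{k^2+\kappa_j^2}\,\frac{\hat\varphi(k)}{m(dk)}\,,
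$$
and this formula defines a linear right inverse $H^1(\R)\to Q$ of the map
$\psi\mapsto\varphi$. Thus $q_\rho[\psi]\geq k^-[\varphi]$ on $Q$, while
$q_\rho[\psi]\leq k^+[\varphi]$ on the range of the right inverse. We conclude
as in Propositions \ref{Ex} and \ref{Neex}.
\end{proof}

Next we consider weak bends whose total angle is of the second order. An
analogous critical regime for deformed Dirichlet strips was studied in
\cite{EV}.

\begin{prop}\label{Weak}
Let $\gamma=\eps\dot\theta+\eps^2\beta$, where $\theta,\beta\in C_0^\infty(\R)$,
$\theta\not\equiv0$ and $\int\beta>0$. Put
$$
\ell_0=\frac{\|\theta\|^2}{\int\beta}\,,\qquad
\bar m=\frac{1}{\|\theta\|^2}\int_\R m(dk)\,|\hat\theta(k)|^2\D k .
$$
Then $\ell\to\ell_0$ as $\eps\to0^+$. For all sufficiently small $\eps>0$ we
have $n(d)\geq1$ if $d<\bar m\ell_0$, and $n(d)=0$ if $d>\bar m\ell_0$.
\end{prop}
\begin{proof}
For $\varphi\in H^1(\R)$ put $A=\eps\varphi(0)$ and $f=\dot\varphi$. These
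pairs $(A,f)$ are dense in $\R\oplus L^2(\R)$. On the supports of $\theta$ and
$\beta$ we have $|\varphi-\varphi(0)|\leq C\|f\|$. Integrating the term with
$\dot\theta$ by parts, we find
$$
k^\pm[\varphi]=K[f]-2A\int_\R\theta f\D s+A^2\int_\R\beta\D s
+O(\eps)\bigl(A^2+\|f\|^2\bigr).
$$
The leading part is a bounded form on $\R\oplus L^2(\R)$ independent of
$\eps$. Its minimum over $f$ equals
$A^2\bigl(\int\beta-\bar m\|\theta\|^2/d\bigr)$. So it is coercive if
$d>\bar m\ell_0$, and it takes a negative value if $d<\bar m\ell_0$. Both
properties survive the error term for small $\eps$, and Proposition \ref{Mult}
gives the claims about $n(d)$. The same argument with $\lambda\|f\|^2$ in place
of $K[f]$ shows that $\ell\to\ell_0$.
\end{proof}

\begin{corol}\label{sharp}
Fix $d>0$. Even among non-self-intersecting strips with smooth compactly
supported curvature, the following holds.
\begin{itemize}
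\item[(i)] For each $c>1$ there is a strip with $d/(1-d\gamma_+)<c\ell$ and
$n(d)=0$.
\item[(ii)] For each $c<\pi^2/4$ there is a strip with $d>c\ell$ and
$n(d)\geq1$. It can be chosen so that also $\alpha>cJ/d$.
\end{itemize}
\end{corol}
\begin{proof}
For small $\eps$ the strips of Proposition \ref{Weak} do not intersect
themselves, since the differential of $(s,u)\mapsto\Gamma(s)+uN(s)$ is
uniformly close to a fixed rotation. We may also take $\gamma_+=O(\eps)$.
Replacing $\theta(s)$ by $\theta(s/L)$, we get $\bar m\to1$ as $L\to\infty$ and
$\bar m\to\pi^2/4$ as $L\to0$. The value of $\ell_0$ can then be prescribed by
rescaling $\beta$. This proves (i) and the first part of (ii).

If $\theta$ rises monotonically from $0$ to $1$ and then falls monotonically
back, then $J/\alpha\to\ell_0\int\theta/\|\theta\|^2$ as $\eps\to0^+$. The
ratio $\int\theta/\|\theta\|^2$ does not depend on $L$, and it is close to $1$
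if $\theta$ approximates the characteristic function of an interval. This gives
the last claim.
\end{proof}

\section{Existence of the critical width}

We now fix the curve and vary the width. Monotonicity is not evident, because
the term $\dot\psi^2/h$ in (\ref{key}) decreases with $\rho$ while $T_h[\eta]$
increases. We shall damp $\eta$ as $\rho$ grows. The resulting change of energy
is controlled by the form
$$
B_h[\xi]=\int_0^1\bigl(h(0)+3h\bigr)\xi^2\D t-3(\chi,\xi)(h\chi',\xi),
\qquad\xi\in L^2(0,1),
$$
which depends linearly on the affine function $h$.

\begin{lemma}\label{B}
Let $h=\rho-t\gamma$, where $\rho>0$ and $\gamma\leq2\rho/3$ are numbers, and
let $P=(\chi,\xi)$. Then
\begin{equation}\label{Best}
B_h[\xi]\geq\Bigl(\frac{\rho}{75}+\frac{\gamma}{10}\Bigr)P^2 .
\end{equation}
Moreover, $B_h\geq0$ if in addition $\gamma\geq-5\rho/3$.
\end{lemma}
\begin{proof}
Let $W=h(0)+3h$. For any real $\mu$ we have
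$B_h[\xi]=\int W\xi^2-P\,(3h\chi'+\mu\chi,\xi)+\mu P^2$. Completing the square
under the integral gives
$$
B_h[\xi]\geq eP^2,\qquad
e=\mu-\frac14\int_0^1\frac{(3h\chi'+\mu\chi)^2}{W}\D t .
$$
We evaluate this for three weights, using (\ref{numbers}).

For $h=1$ and $\mu=5$ we get $e=(100-9\pi^2)/64>1/6$.

For $h=t$ we need the alternating series
\begin{equation}\label{Cin}
\int_0^1\frac{\chi^2}{t}\D t
=\sum_{j=1}^\infty\frac{(-1)^{j-1}\pi^{2j}}{2j\,(2j)!}<1.65 ,
\end{equation}
where the bound follows from the first five terms. With $\mu=9/5$ we get
$$
e>\frac{9}{10}-\frac34\Bigl(\frac{\pi^2}{8}-\frac12\Bigr)-0.27\cdot1.65
>-\frac1{10}\,.
$$

For $h=1-2t/3$ we have $3h=W-1$ and $W=3-x$, where $x=2t-1$. Hence
$$
e=\frac\mu2-\frac{\pi^2}{16}-\frac14
-\frac14\int_0^1\frac{(\mu\chi-\chi')^2}{3-x}\D t .
$$
On $|x|\leq1$ we have $1/(3-x)\leq\frac13+\frac x9+\frac{x^2}{18}$. The last
integral is therefore at most
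$$
\mu^2\Bigl(\frac{19}{54}+\frac{4}{9\pi^2}\Bigr)
-2\mu\Bigl(\frac{7}{18}-\frac{4}{9\pi^2}\Bigr)
+\frac{19\pi^2}{216}-\frac19\,.
$$
For $\mu=17/5$ this is less than $3.01$, which gives $e>2/25$.

Now (\ref{Best}) follows by linearity from
$h=\rho(1-2t/3)+(2\rho/3-\gamma)t$. It shows that $B_h\geq0$ for
$\gamma\geq0$. For $\gamma<0$ we write $h=\rho+|\gamma|t$ and obtain
$B_h[\xi]\geq(\rho/6-|\gamma|/10)P^2$.
\end{proof}

Let $\rho\geq3\gamma_+/2$. For $\psi=\varphi\chi+\eta\in Q$ split as in
(\ref{split}), we put
$$
\psi_r=\varphi\chi+(\rho/r)^{3/2}\eta,\qquad
\xi=\dot\psi/h,\qquad P=(\chi,\xi).
$$
Then $\dot\varphi=(h\chi',\xi)$ and $\dot\eta=h\xi-\dot\varphi\chi$.
Differentiating (\ref{key}), we obtain
\begin{equation}\label{der}
-\rho\,\frac{\rm d}{{\rm d}r}\,q_r[\psi_r]\Big|_{r=\rho}
=\int_\R\bigl(\rho(\xi,\xi)+3(\xi,\dot\eta)+T_{3h-\rho}[\eta]\bigr)\D s
\geq\int_\R B_h[\xi]\D s .
\end{equation}
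The inequality follows from Lemma \ref{pos}, because $3h-\rho\geq0$.

\begin{prop}\label{Count}
The number $n(d)$ is a non-increasing function of $d$ on the interval given by
$d\gamma_+\leq2/3$ and $d\gamma_-\leq5/3$.
\end{prop}
\begin{proof}
By (\ref{der}) and Lemma \ref{B}, applied at each point of the curve
$r\mapsto\psi_r$, we have $q_r[\psi_r]\leq q_\rho[\psi]$ for $r\geq\rho$. The
map $\psi\mapsto\psi_r$ is a linear bijection of $Q$, so
$n[q_r]\geq n[q_\rho]$.
\end{proof}

For the existence of a bound state the condition on $\gamma_-$ can be removed.
The right-hand side of (\ref{Best}) may then be negative, but we shall see that
positivity of the ground state compensates for this after integration.

\begin{prop}\label{Crit}
Let $0<d_1<d_2\leq2/(3\gamma_+)$. If $n(d_1)=0$, then $n(d_2)=0$.
\end{prop}
\begin{proof}
The set of those $\rho\geq3\gamma_+/2$ for which $q_\rho\geq0$ is closed. So it
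is enough to show that if $q_{\rho_0}\geq0$ for some $\rho_0>3\gamma_+/2$, then
$q_\rho\geq0$ for all $\rho$ in a left neighbourhood of $\rho_0$.

\emph{Step 1: an auxiliary potential.} Let $w=\chi'/\chi$, so that
$0<w\leq1/t$ on $(0,1)$. For a bounded function $V(s)\geq0$ we define
\begin{equation}\label{qV}
q^V_\rho[\psi]=q_\rho[\psi]+\int_\R V\,(\psi,w\psi)\D s
=q_\rho[\psi]+\int_\R V\bigl(\varphi^2+(\eta,w\eta)\bigr)\D s .
\end{equation}
By Hardy's inequality, $(\psi,w\psi)^2\leq4(\psi,\psi)(\psi',\psi')$. Hence the
added term is bounded on $Q$. By Rellich's theorem it is weakly continuous on
$Q$ if $V$ has compact support.

The form $T_1$ is non-negative, has discrete spectrum, and its kernel is
spanned by $\chi$. As $(\chi',\chi)\neq0$, it is coercive on the functions with
$(\chi',\eta)=0$. From (\ref{key}) and Lemma \ref{pos} we thus get
$q_{\rho_0}[\psi]\geq c\|\psi\|_{H^1}^2-C\|\varphi\|^2$ with $c,C>0$. Taking
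convex combinations with $q_{\rho_0}\geq0$, we see that $q^v_{\rho_0}$ is
coercive on $Q$ for every constant $v>0$.

Fix $v_0=\gamma_+/10$. The forms depend on $\rho$ continuously in the norm of
bounded forms on $Q$. Therefore $q^{v_0}_\rho$ is coercive for all $\rho$ in an
interval $I=[\rho_0-\delta_0,\rho_0]$, where $\delta_0>0$ and
$\rho_0-\delta_0\geq3\gamma_+/2$. We shall prove that $q_\rho\geq0$ on $I$.

\emph{Step 2: a positive ground state.} Suppose that $q_{\rho_1}[\psi_1]<0$ for
some $\rho_1\in I$ and $\psi_1\in Q$. We may assume that $\psi_1$ is supported
in $|s|\leq R$. Let $V=v_0$ for $|s|>R$ and $V=v_1$ for $|s|\leq R$, where
$v_1\in(0,v_0)$ is so small that $q^V_{\rho_1}[\psi_1]<0$. The function
$$
\nu(\rho)=\inf\bigl\{q^V_\rho[\psi]\,\big|\,\psi\in Q,\ \|\psi\|_{H^1}=1\bigr\}
$$
is continuous, negative at $\rho_1$ and positive at $\rho_0$. From now on let
$\rho$ be its largest zero in $(\rho_1,\rho_0)$.

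The form $q^V_\rho$ is the coercive form $q_\rho^{v_0}$ minus a weakly
continuous one. Hence a weak limit $\psi$ of a minimizing sequence is non-zero
and satisfies $q^V_\rho[\psi]=0$. Replacing $\psi$ by $|\psi|$, we may assume
$\psi\geq0$. This function is a weak solution of a uniformly elliptic equation
in divergence form with locally bounded coefficients. By the Harnack inequality
\cite[Chapter 8]{GT}, it is continuous and strictly positive in the open strip.
Since $\chi'>0$ on $[0,1)$, we get $\varphi(s)>0$ for all $s$.

Testing the equation with $j(s)\chi(t)$, $j\in C_0^\infty(\R)$, and using
(\ref{parts}), we find
\begin{equation}\label{Pdot}
\dot P=(\gamma+V)\varphi .
\end{equation}
In particular, $P\in H^1(\R)$. Also $P\not\equiv0$, because $\gamma$ is
continuous and $V$ is not.

\emph{Step 3: an integral identity.} Let $p=P/\varphi$, and let $\Sigma$ be the
odd $C^1$ function with
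$$
\Sigma(p)=\frac{p^3}{3}\quad(0\leq p\leq2),\qquad
\Sigma(p)=2p^2-4p+\frac83\quad(p\geq2).
$$
By (\ref{Pdot}), the derivative of $\varphi^2\Sigma(p)$ with respect to $s$ is
$\sigma(\gamma+V)P^2-\tau P\dot\varphi$, where
$$
\begin{array}{lll}
\sigma=1, & \tau=\dfrac{p^2}{3} & \text{for }|p|\leq2,\\[3mm]
\sigma=1-\Bigl(1-\dfrac{2}{|p|}\Bigr)^2,\quad & \tau=4-\dfrac{16}{3|p|}\quad &
\text{for }|p|\geq2 .
\end{array}
$$
In both cases
\begin{equation}\label{st}
0\leq\sigma\leq1,\qquad0\leq\tau\leq4,\qquad1-\sigma\leq\tau/4 .
\end{equation}
Since $|\varphi^2\Sigma(p)|\leq2P^2$ tends to zero as $|s|\to\infty$, we obtain
\begin{equation}\label{id}
\int_\R\bigl(\sigma(\gamma+V)P^2-\tau P\dot\varphi\bigr)\D s=0 .
\end{equation}

\emph{Step 4: the sign of the derivative.} Put $X=\int_0^1(\rho+3h)\xi^2\D t$,
so that $B_h[\xi]=X-3P\dot\varphi$. With $\lambda=\tau/30\in[0,1]$, the
identity (\ref{id}) gives
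\begin{equation}\label{mix}
\int_\R B_h[\xi]\D s=\int_\R\Bigl((1-\lambda)B_h[\xi]+\lambda X
-\frac{\sigma}{10}(\gamma+V)P^2\Bigr)\D s .
\end{equation}
We have $h\geq t[\gamma]_-$. By the Schwarz inequality and (\ref{Cin}), this
implies $X\geq(\rho+[\gamma]_-)P^2$. We combine this bound with (\ref{Best})
and (\ref{st}).

Where $\gamma\geq0$, we have $\rho\geq\rho/75+\gamma/10$. So the integrand on
the right of (\ref{mix}) is at least $(\rho/75-V/10)P^2$. Where $\gamma<0$, it
is at least
$$
\Bigl(\frac{\rho}{75}-\frac{V}{10}
+\frac{|\gamma|}{10}\,(\sigma+11\lambda-1)\Bigr)P^2 ,
$$
and the last term in the bracket is non-negative because
$11\lambda\geq\tau/4\geq1-\sigma$. Finally,
$\rho/75-V/10\geq\gamma_+/100$. Hence $\int B_h[\xi]\D s>0$.

By (\ref{qV}), the potential term of $q^V_r[\psi_r]$ is non-increasing in $r$.
So (\ref{der}) shows that $q^V_r[\psi_r]<0$ for $r$ slightly larger than
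$\rho$. This contradicts the positivity of $\nu$ on $(\rho,\rho_0]$.
\end{proof}

\begin{corol}\label{dc}
For every curve there is a number $d_c\in[0,1/\gamma_+]$ with
$$
\frac{1}{\gamma_++1/\ell}\leq d_c\leq\frac{\pi^2}{4}\,\ell
$$
such that, for $0<d\leq2/(3\gamma_+)$,
$$
\inf\sigma\bigl(L^{DN}_\Omega\bigr)<\frac{\pi^2}{4d^2}
\quad\Longleftrightarrow\quad d<d_c .
$$
If $\ell\gamma_+\leq8/(3\pi^2)$ or $\ell=\infty$, this equivalence holds for
all $d<1/\gamma_+$.
\end{corol}
\begin{proof}
The set of $d\in(0,1/\gamma_+)$ with $n(d)=0$ is relatively closed. Let $d_c$
be its infimum, or $1/\gamma_+$ if the set is empty. The bounds on $d_c$ are
(\ref{main}), and the equivalence follows from Proposition \ref{Crit}. If
$\ell\gamma_+\leq8/(3\pi^2)$, then Proposition \ref{Neex} gives $n(d)=0$ for
all $d\geq2/(3\gamma_+)$. If $\ell=\infty$, then $d_c=1/\gamma_+$.
\end{proof}

\begin{rem}
The restriction $d\gamma_+\leq2/3$ enters through the inequality $3h\geq\rho$
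in (\ref{der}). It is not needed in Sections 2--4. For curves with
$8/(3\pi^2)<\ell\gamma_+<\infty$, we have not excluded that a bound state
reappears at a width with $2/3<d\gamma_+<1$. By (\ref{main}), this could happen
only for $d<\pi^2\ell/4$.
\end{rem}

\end{document}
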